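\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal royalty contracts at music streaming platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming platform must announce how it will pay artists before they decide whether to supply content. Assuming that artists are substitutes, we find contracts that guarantee the highest profit among all those that depend on the matrix of streams and not on artists' names. If the platform knows a matrix of streams and has partial information on costs, a \textit{weighted index} is optimal. If its only cost information is a bound on the total, a fixed payout rate with \textit{user-centric} division is optimal, whatever the matrix. If it knows only a total audience and a total cost, this contract is the unique optimum, even when artists choose what to produce. We also compute the exact guarantee of every anonymous sharing rule, including \textit{pro-rata}.
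\end{abstract}

\section{Introduction}

In 2021, SoundCloud began to pay artists out of the fees of their own listeners. In 2023, Deezer and Universal Music Group announced a search for new payment models, and Spotify announced that tracks with fewer than 1,000 yearly streams would stop earning royalties. These initiatives point in different directions, but they address the same question. Of all the ways of turning streams into payments, which one should a platform use?

Berganti\~{n}os and Moreno-Ternero (2023) gave this question a formal language. A streaming problem is a matrix recording how much each user played each artist. The \textbf{pro-rata} rule divides revenue in proportion to total streams, whereas the \textbf{user-centric} rule divides each fee in proportion to the streams of the user who paid it. Those authors show that homogeneity and additivity characterize a family of \textbf{weighted indices} containing both, and they give normative arguments for user-centric. Their analysis takes the matrix as given. But payments determine which artists supply content, and the content determines who subscribes. Comparisons that account for this feedback have tended to favor pro-rata (e.g., Alaei et al., 2022; Lei, 2023).

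We treat the choice of a rule as a problem of contract design. The platform announces a \textbf{contract}, which is an arbitrary map from matrices of streams to nonnegative payments that ignores the names of artists. It need not be additive, continuous or monotone, and it need not pay out a fixed part of revenue. Artists decide whether to join, and users then subscribe and listen. Our only assumption on demand is that artists are substitutes, in the usual sense of discrete choice. The platform does not know all the artists who might join, nor how they would affect demand. Following Carroll (2015), it evaluates a contract by the profit that it guarantees.

We solve this problem under two kinds of information. First, suppose that the platform knows the streams that some group of artists would generate, and a convex set containing their costs. Theorem 1 shows that it is optimal to assign a payout rate to each user, and to divide that part of the user's fee in proportion to the user's streams. Thus, a weighted index emerges from profit maximization, without imposing homogeneity or additivity. The theorem also identifies the weights. If only a bound on total cost is known, user-centric is optimal for \textit{every} matrix. If costs are proportional to streams and audiences are segmented, the optimal weights are the geometric mean of the pro-rata and user-centric weights.

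Second, suppose that the platform knows only that some catalog would attract $r$ subscribers at a total cost of at most $C<r$. Theorem 2 shows that there is exactly one optimal contract: pay out the fraction $\sqrt{C/r}$ of revenue and divide it by the user-centric rule. Moreover, every contract is dominated by a single user-centric contract for all values of $r$ and $C$ at once. Theorem 3 reaches the same conclusions when artists also choose what to produce.

Finally, we measure what other rules lose. Theorem 4 gives the exact guarantee of every anonymous rule. For instance, using pro-rata is equivalent to multiplying costs by the ratio between the heaviest and the lightest listening. Theorem 5 shows that, even under independent logit demand, no other anonymous rule always secures a fixed positive fraction of the user-centric guarantee.

\subsection{Related literature}

The axiomatic study of streaming problems has continued with the Shapley index (Berganti\~{n}os and Moreno-Ternero, 2024), with axioms against fraud (Ghosh et al., 2025), and with monotonicity axioms, which tend to favor pro-rata (Berganti\~{n}os and Moreno-Ternero, 2026).

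The closest strategic analysis is that of Alaei et al. (2022). They study participation in a market whose primitives are known, show that both the platform and the artists may prefer pro-rata, and give algorithms for the platform's problem, also under arbitrary rules. Lei (2023) compares the two rules when two artists choose quality, and Yu (2026) defends pro-rata in a game of click fraud. Our results do not contradict theirs, as no rule wins in every market (Example 1). To our knowledge, no earlier result shows that a rule in this literature has the best guarantee among all contracts.

Our criterion comes from Carroll (2015), who proved that linear contracts are worst-case optimal for a single agent. The expression $(\sqrt r-\sqrt C)^2$ below is his, and so is the use of a separating hyperplane in this type of problem. With several agents, the known answers are different from ours. Dai and Toikka (2022) allow arbitrary interactions and obtain team-based pay. Kambhampati (2024) assumes independent agents, selects the principal's preferred equilibrium, and finds that optimal contracts must link the pay of different agents. Here agents compete for attention, unknown agents may enter, and the guarantee must hold in every equilibrium. The main new step is to construct rival artists whom no contract can distinguish from the known ones. Our lower bounds adapt the argument of Vetta (2002) for valid utility games (see also Roughgarden, 2015). Other design problems for multi-agent payments are studied by Brustle et al. (2026) and Anagnostides et al. (2026).

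Section 2 sets up the model. Sections 3 and 4 treat the two kinds of information, Section 5 compares rules with a fixed payout rate, and Section 6 concludes. The appendix contains the proofs of the theorems.

\section{Streaming problems and streaming economies}

Artists and users are drawn from two infinite sets of names. A \textbf{streaming problem} $P=(N,M,t)$ consists of finite sets of artists and users, and real amounts $t_{ij}\ge0$ of listening by user $j\in M$ to artist $i\in N$. We list only artists who are streamed, and we allow the empty problem. The total $T^j=\sum_i t_{ij}$ of each user lies in a fixed nonempty set $\mathcal T\subset(0,\infty)$, which may be the whole half-line. Each user pays $1$, so that revenue is $m=|M|$. We write
\[
s_{ij}=\frac{t_{ij}}{T^j},\qquad T_i=\sum_{j\in M}t_{ij},\qquad U_i(P)=\sum_{j\in M}s_{ij}.
\]

A \textbf{contract} $\varphi$ assigns payments $\varphi(P)\in\mathbb R_+^N$ to each problem, in such a way that renaming the artists renames their payments. Artists without streams are not paid. The platform's profit is $m-\sum_i\varphi_i(P)$. A contract is \textbf{anonymous} if it also ignores the names of users.

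A \textbf{rule} is a contract $R$ that distributes all revenue. The user-centric rule is $U$, and the pro-rata rule gives $mT_i/\sum_kT_k$ to artist $i$. The contract $\alpha R$ applies rule $R$ with payout rate $\alpha$. Given a rate $a_j\in[0,1]$ for each user, the \textbf{weighted contract} $\varphi^a$ is
\[
\varphi^a_i(P)=\sum_{j\in M}a_js_{ij}.
\]
This is the weighted index that gives weight $a_j/T^j$ to each stream of user $j$, paid directly instead of being rescaled to a fixed budget.

We now let the problem depend on the decisions of artists. An \textbf{economy} has finitely many potential artists and users. Artist $i$ has a cost $c_i\ge0$ of joining, which may be an outside option. A \textbf{catalog} is a set $A$ of artists. For each catalog, demand is a finitely supported lottery over problems whose artists belong to $A$. Let $q_j(i|A)$ be the expected value of $s_{ij}$, counted as zero when $j$ does not subscribe or $i$ is not streamed. Then
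\[
q_j(A)=\sum_{i\in A}q_j(i|A)\quad\text{and}\quad Q(A)=\sum_jq_j(A)
\]
are the probability that $j$ subscribes and the expected \textbf{audience}.

We require of every economy that adding artists neither drives users away nor raises the expected share of those already present. Formally,

\medskip
\textbf{Substitutability.} For each user $j$, each pair of catalogs $A\subset B$, and each $i\in A$,
\[
q_j(B)\ge q_j(A)\quad\text{and}\quad q_j(i|B)\le q_j(i|A).
\]

This is the regularity condition of Block and Marschak (1960), with not subscribing as the outside alternative. It holds whenever the $q_j(i|A)$ are choice probabilities of a random utility model. It does not restrict the correlation among users or how heavily they listen.

Given a contract, artists know the economy and decide simultaneously whether to join. An artist who joins obtains her expected payment minus her cost, and one who stays out obtains zero. By \textbf{equilibrium} we mean correlated equilibrium. The \textbf{guarantee} of a contract is the infimum of expected profit over all economies consistent with the platform's information and all their equilibria. A contract is \textbf{optimal} if none has a higher guarantee. All the guarantees that we compute are unchanged if only Nash equilibria are considered.

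The next example, which borrows a matrix from Berganti\~{n}os and Moreno-Ternero (2023), shows that neither focal rule is better in every economy.

\begin{example}
There are two artists and two users. The first user subscribes if and only if artist 1 joins, and streams only her, 10 times. The second does the same with artist 2, 90 times. Let $\alpha=0.7$. If both artists join, pro-rata pays $(0.14,1.26)$ and user-centric pays $(0.7,0.7)$. With costs $(0.5,0)$, only user-centric keeps both artists. With costs $(0,1)$, only pro-rata does.
\end{example}

\section{An approach based on streaming data}

Suppose that the platform knows a nonempty problem $P=(N,M,t)$ and a compact convex set $\mathcal C\subset\mathbb R_+^N$ containing a strictly positive vector. It knows that the catalog $N$ would generate $P$ for sure, and that the costs of these artists lie in $\mathcal C$. It does not know which other artists and users exist, or the demand for any other catalog. Let $V(\varphi|P,\mathcal C)$ denote the resulting guarantee.

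To state the solution, attach a shadow price $\mu_i\ge0$ to the participation of each known artist, and define
\[
g_j(\mu)=\max_{0\le a\le1}\sum_{i\in N}s_{ij}\min\{1-a,\ \mu_ia\},\qquad
G(\mu)=\sum_{j\in M}g_j(\mu)-\max_{c\in\mathcal C}\mu\cdot c.
\]
The function $G$ is continuous and tends to $-\infty$ as $\|\mu\|\to\infty$, so it attains a maximum on $\mathbb R_+^N$.

\begin{theorem}
Let $\mu^*$ maximize $G$. For each $j\in M$, let $a_j$ attain the maximum defining $g_j(\mu^*)$, and give any rates in $[0,1]$ to all other users. Then the weighted contract $\varphi^a$ is optimal: for every contract $\varphi$,
\[
V(\varphi|P,\mathcal C)\le V(\varphi^a|P,\mathcal C)=G(\mu^*).
\]
\end{theorem}

A platform that knows the whole matrix might hope to do better by recognizing the known artists from their audiences, or by offering bonuses that are never paid in equilibrium. The proof shows why it cannot. Each known artist may have a rival who joins for free and who becomes a hit with some probability. If the rival fails, the known artist can attract the same listeners, and the resulting matrix looks just as if the rival had succeeded. With odds of success equal to $\mu_i$, each unit offered to artist $i$ forces the platform to pay $\mu_i$ units to her rival. This holds for every contract.

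The optimal weights have a closed form in two leading cases.

\begin{corollary}
The following statements hold.

$(a)$ Let $C<m$ be the largest total cost in $\mathcal C$, and suppose that $(C/m)U(P)\in\mathcal C$. Then $\sqrt{C/m}\,U$ is optimal, with guarantee $(\sqrt m-\sqrt C)^2$. This applies to every $P$ when the platform knows only that total cost is at most $C$.

$(b)$ Let $\mathcal C=\{c:0\le c_i\le\kappa T_i\text{ for all }i\}$, where $0<\kappa T^j\le1$ for all $j\in M$. Suppose that any two users who stream a common artist have the same total. Then the rates $a_j=\sqrt{\kappa T^j}$ are optimal, with guarantee $\sum_{j\in M}(1-\sqrt{\kappa T^j})^2$.
\end{corollary}

To see this, note that $\min\{1-a,\mu_ia\}\le\mu_i/(1+\mu_i)$, with equality at $a=1/(1+\mu_i)$. Hence, for each $c\in\mathcal C$ with $0<c_i\le U_i$,
\[
G(\mu)\le\sum_{i\in N}\Big(\frac{\mu_iU_i}{1+\mu_i}-\mu_ic_i\Big)\le\sum_{i\in N}\big(\sqrt{U_i}-\sqrt{c_i}\big)^2.
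\]
Take $c=(C/m)U(P)$ in $(a)$ and $c_i=\kappa T_i$ in $(b)$, and set $1+\mu_i=\sqrt{U_i/c_i}$. The second inequality is then tight. So is the first, because $c$ maximizes $\mu\cdot c$ on $\mathcal C$ and all the artists streamed by a given user have the same $\mu_i$.

Statement $(a)$ says that user-centric is optimal unless the platform can rule out that the largest total cost is spread in proportion to the user-centric shares. In statement $(b)$, costs follow streams, which is the natural case for pro-rata. Even so, the optimal payment per stream is $\sqrt{\kappa/T^j}$, only halfway from user-centric to pro-rata on a logarithmic scale. For the matrix of Example 1 and $\kappa=0.009$, the optimal rates are $0.3$ and $0.9$, and they guarantee $0.5$. Knowing only that total cost is at most $0.9$, the platform uses the common rate $\sqrt{0.45}$ and guarantees about $0.22$.

\section{An approach based on totals}

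Suppose now that the platform knows only two numbers $r,C>0$ such that some catalog $B$ has $Q(B)\ge r$ and $\sum_{i\in B}c_i\le C$. Let $V(\varphi|r,C)$ denote the guarantee. Write $x^+=\max\{x,0\}$, and let
\[
v(\alpha|r,C)=(1-\alpha)\Big(r-\frac C\alpha\Big)^+\quad\text{for }0<\alpha\le1,\qquad v(0|r,C)=0.
\]

\begin{theorem}
The following statements hold.

$(a)$ $V(\alpha U|r,C)=v(\alpha|r,C)$ for each $\alpha\in[0,1]$.

$(b)$ For each contract $\varphi$ there is $\alpha\in[0,1]$ such that
\[
V(\varphi|r,C)\le V(\alpha U|r,C)\quad\text{for all }r,C>0.
\]
Unless $\varphi=\alpha U$, the inequality is strict whenever its right side is positive.

$(c)$ For each $C<r$ and $\delta>0$ there is one economy consistent with $(r,C)$ in which every equilibrium of every contract yields a profit of at most $(\sqrt r-\sqrt C)^2+\delta$.
\end{theorem}

If $C<r$, the function $v(\cdot|r,C)$ has the unique maximizer $\sqrt{C/r}$. Therefore, \textit{the unique optimal contract is $\sqrt{C/r}\,U$, and it guarantees $(\sqrt r-\sqrt C)^2$.} Both the fixed payout rate and the user-centric division are conclusions. A departure from them in a single streaming problem strictly lowers the guarantee.

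By statement $(c)$, the platform cannot raise its guarantee by drawing a contract at random and announcing the result, or even by learning the economy before it chooses. This differs from the single-agent problem, where randomization helps (e.g., Peng and Tang, 2024).

Artists decide more than whether to join. To capture effort, the choice of a genre or the number of releases, let each artist own finitely many \textbf{works}. She chooses one \textbf{portfolio} from a given family of subsets of her works. Portfolios have arbitrary nonnegative costs, and the empty one is available at no cost. Demand is defined for every set of works and satisfies substitutability with works in place of artists. The contract applies to the matrix obtained by adding up the works of each artist. The platform knows that some choice of portfolios has an audience of at least $r$ and a total cost of at most $C$.

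\begin{theorem}
When artists choose portfolios, statements $(a)$ and $(b)$ of Theorem 2 hold with $v/2$ in place of $v$. In particular, if $C<r$, the unique optimal contract is again $\sqrt{C/r}\,U$, and it guarantees $(\sqrt r-\sqrt C)^2/2$.
\end{theorem}

The factor of two arises because an artist may prefer serving listeners who would have subscribed anyway to attracting new ones. The theorem shows that no contract can reduce this loss in the worst case.

\section{An approach with a fixed payout rate}

In practice, the payout rate is often settled separately, and the debate concerns only the rule. The performance of a rule turns out to depend on one number, its worst ratio to user-centric. Formally,
\[
\rho(R)=\inf_{P=(N,M,t),\ i\in N}\frac{R_i(P)}{U_i(P)}.
\]
As both rules distribute $m$, we have $\rho(R)\le1$, with equality only for $R=U$. We return to economies in which artists only decide whether to join.

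\begin{theorem}
For each anonymous rule $R$, each $\alpha\in(0,1)$, and all $r,C>0$,
\[
V(\alpha R|r,C)=(1-\alpha)\Big(r-\frac{C}{\alpha\rho(R)}\Big)^+,
\]
where the right side is zero if $\rho(R)=0$.
\end{theorem}

With a fixed payout rate, audience, total royalties and profit are proportional to one another. Thus, user-centric maximizes all three guarantees at once. The table gives $\rho$ when $\mathcal T=[L,H]$.

\begin{center}
\begin{tabular}{lc}
Rule & $\rho$\\ \hline
User-centric & $1$\\
Pro-rata & $L/H$\\
$\lambda\times$ user-centric $+\,(1-\lambda)\times$ pro-rata & $\lambda+(1-\lambda)L/H$\\
Weighted index with thresholds $L\le b<b'\le H$ & $b/b'$\\
Shapley index & $0$\\
Any rule that leaves some streamed artist unpaid & $0$
\end{tabular}
\end{center}

For the first four rows, consider a rule that gives each user an importance $f(T^j)$ and splits it in proportion to streams. It pays $\sum_jf(T^j)s_{ij}/\bar f$, where $\bar f$ is the average importance. Hence $\rho=\inf f/\sup f$, which is approached by an artist with a single fan of low importance among many users of high importance. Pro-rata has $f(T)=T$, and mixing it with $U$ mixes the ratios. The threshold index of Berganti\~{n}os and Moreno-Ternero (2023) has $f(T)=\min\{\max\{T,b\},b'\}$. The Shapley index splits each fee equally among the artists whom the user streams. It has ratio $2/n$ when a lone user streams $n$ artists and spends half the time on one of them.

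For instance, let $\alpha=0.7$ and $C=0.07r$. User-centric guarantees an audience of $0.9r$. Pro-rata guarantees $0.1r$ if $H/L=9$, as in Example 1, and nothing if $H/L\ge10$. The Shapley index guarantees nothing, although it selects from the core and is click-fraud-proof. So those axioms do not account for the advantage of user-centric found here.

One might suspect that this advantage rests on unusual demand. The last result shows that it appears in the most standard model. In a \textbf{logit economy}, users act independently, and user $j$ has a fixed total $T^j$ and an attraction $w_{ij}\ge0$ to each artist. Facing $A$, this user subscribes with probability $W/(1+W)$, where $W=\sum_{i\in A}w_{ij}$, and listens in proportion to the attractions. As $q_j(i|A)=w_{ij}/(1+W)$, substitutability holds.

\begin{theorem}
Let $R\ne U$ be an anonymous rule, $\alpha\in(0,1)$ and $\delta>0$. There is a logit economy, containing a catalog with audience $r$ and total cost $C<\alpha r$, in which $\alpha R$ has a pure Nash equilibrium with audience below $\delta(r-C/\alpha)$. Every equilibrium of $\alpha U$ in that economy has an audience of at least $r-C/\alpha$.
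\end{theorem}

\section{Conclusion}

Weighted indices and the user-centric rule were characterized by axioms on a given matrix of streams. We have shown that they also solve the platform's own problem when the matrix responds to payments. Departing from user-centric can raise the guarantee only if the platform knows how costs are distributed among artists, and in that case it suffices to let the payout rate depend on the user.

Three assumptions delimit these results. First, artists are substitutes. Some such restriction is necessary: if users subscribe only when two costly artists are both present, the empty catalog is an equilibrium of every contract. Second, contracts ignore the names of artists, which excludes individual deals. Third, contracts are judged by their worst case, including the choice of equilibrium. We leave open what is optimal in the setting of Section 3 if the platform can select the equilibrium, or if it knows the demand for every subset of the known artists.

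\section{Appendix}

\subsection*{Preliminaries}

By substitutability, for any two catalogs $A,B$ and each user $j$,
\begin{equation}\label{sub}
q_j(A)+\sum_{i\in B\setminus A}q_j(i|A\cup B)\ \ge\ q_j(A\cup B)\ \ge\ q_j(B).
\end{equation}
Let $\Phi_i(A)$ be the expected payment of artist $i$ at catalog $A$. If $A$ is the random catalog of an equilibrium, no artist gains by joining when she is supposed to stay out. Hence
\begin{equation}\label{eq}
\E\big[\mathbf 1_{\{i\notin A\}}\Phi_i(A\cup\{i\})\big]\le c_i.
\end{equation}
Suppose that a contract pays each artist at least $\beta U_i$ in every problem, with $\beta>0$, and let $B$ have audience at least $r$ and cost at most $C$. For $i\in B\setminus A$ we have $\Phi_i(A\cup\{i\})\ge\beta\sum_jq_j(i|A\cup B)$. Summing (\ref{eq}) over $i\in B$ and applying (\ref{sub}) gives
\begin{equation}\label{aud}
\E\,Q(A)\ge r-C/\beta.
\end{equation}

To construct economies, we shall often specify only the expected shares. Any nonnegative numbers $q_j(i|A)$ with $\sum_{i\in A}q_j(i|A)\le1$ are generated by a \textit{default lottery}: each user independently picks at most one artist, with these probabilities, and streams only that artist, for some fixed total in $\mathcal T$. At any catalog, we may replace the default lottery by another with the same expected shares without affecting substitutability.

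\subsection*{Proof of Theorem 1}

\textbf{Step 1. The weighted contract guarantees $G(\mu^*)$.} Take a consistent economy and an equilibrium $A$ of $\varphi^a$. For $i\in N$ and $j\in M$, let
\[
z_{ij}=\E\big[\mathbf 1_{\{i\notin A\}}q_j(i|A\cup N)\big].
\]
By substitutability, $0\le z_{ij}\le q_j(i|N)=s_{ij}$. By (\ref{sub}) with $B=N$,
\[
\E\,q_j(A)\ge1-\sum_iz_{ij}=\sum_i(s_{ij}-z_{ij}).
\]
By (\ref{eq}) and substitutability, $\sum_{j\in M}a_jz_{ij}\le c_i$. Users outside $M$ contribute a nonnegative profit. Therefore, expected profit is at least
\begin{align*}
\sum_{j\in M}(1-a_j)\,\E\,q_j(A)
&\ge\sum_{j\in M}\sum_{i\in N}\big[(1-a_j)(s_{ij}-z_{ij})+\mu_i^*a_jz_{ij}\big]-\mu^*\cdot c\\
&\ge\sum_{j\in M}\sum_{i\in N}s_{ij}\min\{1-a_j,\mu_i^*a_j\}-\mu^*\cdot c\ \ge\ G(\mu^*).
\end{align*}

In the remaining steps we fix an arbitrary contract $\varphi$. Let $N'$ contain a new artist $i'$, the rival of $i$, for each $i\in N$. Consider all demands with artists $N\cup N'$ and users $M$ that satisfy substitutability and in which $N$ generates $P$ for sure. To each of them associate the pair $(\pi,d)$, where $\pi$ is the expected profit at catalog $N'$ and $d_i=\Phi_i(N'\cup\{i\})$. Let $X\subset\mathbb R\times\mathbb R^N$ be the set of these pairs. It is convex, because demands can be mixed catalog by catalog.

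The set $X$ contains a point with $d=0$. Indeed, let a rival $i'$ in the catalog always have expected share $s_{ij}$, and let $i$ have $s_{ij}$ if her rival is absent and zero otherwise. Use $P$ at catalog $N$ and the default lottery elsewhere.

\medskip
\textbf{Step 2. For each $\mu\in\mathbb R^N_+$ there is $(\pi,d)\in X$ with $\pi+\mu\cdot d=\sum_jg_j(\mu)$.}

Fix $j\in M$. Go through the artists in increasing order of $\mu_i$, raising $z_{ij}$ from $0$ to at most $s_{ij}$, until
\begin{equation}\label{fill}
\sum_{i\in N}(1+\mu_i)z_{ij}=1.
\end{equation}
This is possible because $\sum_i(1+\mu_i)s_{ij}\ge1$. There is then $\nu\ge0$ such that $z_{ij}=s_{ij}$ if $\mu_i<\nu$, and $z_{ij}=0$ if $\mu_i>\nu$. By (\ref{fill}), we can define
\[
y_j=\sum_i\mu_iz_{ij}=\sum_i(s_{ij}-z_{ij}).
\]
For each $a\in[0,1]$,
\[
\sum_is_{ij}\min\{1-a,\mu_ia\}\le\sum_i\big[(1-a)(s_{ij}-z_{ij})+a\mu_iz_{ij}\big]=y_j,
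\]
with equality at $a=1/(1+\nu)$. Thus $y_j=g_j(\mu)$.

We now define the expected shares. For a catalog $A$, let
\[
\tau_j(A)=\frac1{y_j}\sum_{k:\,k'\in A}\mu_kz_{kj}\in[0,1],
\]
with $\tau_j(A)=0$ if $y_j=0$, in which case $z_{ij}=s_{ij}$ for all $i$. For rivals $k'\in A$ and known artists $i\in A$, set
\[
q_j(k'|A)=\mu_kz_{kj},\qquad q_j(i|A)=s_{ij}-\tau_j(A)(s_{ij}-z_{ij}).
\]
These shares are nonnegative and do not increase with $A$. Their sum is
\[
q_j(A)=\sum_{i\in N\cap A}s_{ij}+\tau_j(A)\sum_{i\in N\setminus A}(s_{ij}-z_{ij}),
\]
which is at most $1$ and does not fall when a rival or a known artist is added. So substitutability holds. At catalog $N$ the shares are $s_{ij}$, and we let $N$ generate $P$.

It remains to choose the lotteries at $N'$ and at each $N'\cup\{i\}$; elsewhere we use the default. Draw a set $S\subset N$ by including each $k$ independently with probability $p_k=\mu_k/(1+\mu_k)$. Independently, each user $j$ draws a favorite $f_j\in N$, equal to $k$ with probability $(1+\mu_k)z_{kj}$. These probabilities add up to one by (\ref{fill}). Let $P(S,f)$ be the problem in which exactly the users with $f_j\in S$ subscribe, and each devotes $T^j$ to $f_j$.
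\begin{itemize}
\item Catalog $N'$ generates $P(S,f)$, with each $k\in S$ renamed $k'$.
\item Catalog $N'\cup\{i\}$ generates $P(S\cup\{i\},f)$, with each $k\in S$ renamed $k'$. Thus $i$ can be streamed only when $i\notin S$.
\end{itemize}
In both cases, rival $k'$ has expected share $p_k(1+\mu_k)z_{kj}=\mu_kz_{kj}$. In the second, artist $i$ has $(1-p_i)(1+\mu_i)z_{ij}=z_{ij}$. These are the prescribed shares.

Let $F_i=\E\,\varphi_i(P(S\cup\{i\},f))$. The problem $P(S\cup\{i\},f)$ is independent of the event $i\in S$, and $\varphi$ ignores the names of artists. Hence $d_i=(1-p_i)F_i$, whereas the expected payment of rival $i'$ at $N'$ is $p_iF_i=\mu_id_i$. The audience at $N'$ is $\sum_jy_j$. So $\pi=\sum_jg_j(\mu)-\mu\cdot d$, as claimed.

\medskip
\textbf{Step 3. No contract guarantees more than $G(\mu^*)$.} Let $V=V(\varphi|P,\mathcal C)$. We may assume that $V>-\infty$. Suppose that $(\pi,d)\in X$ and $d\le c$ for some $c\in\mathcal C$. Give costs $c$ to the known artists and zero costs to the rivals. This economy is consistent with the platform's information, and $N'$ is a pure Nash equilibrium. Thus $V\le\pi$. In particular $V$ is finite, and $X$ is disjoint from the convex set
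\[
Y=\{(\pi,d)\in\mathbb R\times\mathbb R^N:\ \pi<V\text{ and }d\le c\text{ for some }c\in\mathcal C\}.
\]
Separate the two sets by a nonzero vector $(\lambda,\mu)$ that takes the larger values on $X$. As $Y$ is unbounded below in every coordinate, $(\lambda,\mu)\ge0$, and
\[
\lambda\pi+\mu\cdot d\ \ge\ \lambda V+\max_{c\in\mathcal C}\mu\cdot c\qquad\text{for all }(\pi,d)\in X.
\]
If $\lambda=0$, the right side is positive, because $\mathcal C$ contains a strictly positive vector. This contradicts the existence of a point of $X$ with $d=0$. So we may take $\lambda=1$. The point given by Step 2 then yields $V\le G(\mu)\le G(\mu^*)$. \hfill$\square$

\subsection*{Proof of Theorems 2 and 3}

We prove both together. Let $\theta=0$ for Theorem 2, where each artist has one work, and $\theta=1$ for Theorem 3. Write $v_\theta=v/(1+\theta)$.

\medskip
\textbf{Step 1. The contract $\alpha U$ guarantees $v_\theta$.} The case $\alpha=0$ is trivial, and the case $\theta=0$ follows from (\ref{aud}). For $\theta=1$, let $(B_i)$ be portfolios with audience at least $r$ and cost at most $C$, and let $(A_i)$ be the random equilibrium portfolios. Denote their unions by $B$ and $A$. The expected payment of artist $i$ is at least her net payoff, and hence at least what she would net by always choosing $B_i$. By substitutability, the latter is at least
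\[
\alpha\,\E\sum_{w\in B_i}\sum_jq_j(w|A\cup B)-c_i(B_i).
\]
Summing over artists and using (\ref{sub}) gives $\alpha\E Q(A)\ge\alpha(r-\E Q(A))-C$. Thus $\E Q(A)\ge(r-C/\alpha)^+/2$, and the platform keeps the fraction $1-\alpha$.

\medskip
\textbf{Step 2. Scenes.} A \textit{scene} built on a problem $P=(N,M,t)$ has a \textit{role} for each $k\in N$. Each role has an ordered list of one or two works, and all the works listed in a scene belong to different artists. A role is filled by the first work on its list that is supplied. We call the second work the \textit{understudy}. Each user $j\in M$ independently draws a role, with probabilities $s_{kj}$, and subscribes if and only if it is filled. A subscriber divides $T^j$ among the filled roles in proportion to the $s_{kj}$.

The work filling role $k$ then has expected share exactly $s_{kj}$, whichever other roles are filled. Enlarging the catalog keeps filled roles filled and gives no role to a work that was already present. So substitutability holds. If all roles are filled, the scene generates $P$ up to the names of artists. We build economies from finitely many mutually exclusive scenes, with nobody subscribing if none occurs.

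Fix a contract $\varphi$. Let $P_n$ be the problem in which users $1,\dots,n$ stream a single artist, each for the same fixed total in $\mathcal T$. Write her payment as $\beta_nn$. A \textit{solo scene of size $x$} is a scene built on $P_n$ that occurs with probability $x/n$. If filled, it contributes $x$ to the audience and $\beta_nx$ to the expected payment of the artist filling it. Choose $\alpha\in[0,1]$ and a subsequence along which $\min\{\beta_n,1\}\to\alpha$. In Steps 3 and 4, $n$ is a sufficiently large term of this subsequence. Note that $\alpha$ does not depend on $(r,C)$.

\medskip
\textbf{Step 3. The weak inequality.} We show that, for all $r,C,\delta>0$, some economy consistent with $(r,C)$ has a pure equilibrium with profit at most $v_\theta(\alpha|r,C)+\delta$. Its scenes have total probability $r/n$.

Take a solo scene of size $y$ for a free work $w$, and one of size $r-y$ for a work $w^*$ that costs $C$. If $\theta=0$, these works belong to different artists. If $\theta=1$, they belong to one artist, who can supply at most one of them, and $w$ has a free understudy. In either case, both scenes can be filled at cost $C$. Supplying exactly the free works is an equilibrium if
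\[
\beta_n(r-y)-C<\theta\beta_ny,
\]
and its profit is $(1-\beta_n)y$. Take $y=0$ if $\alpha=0$, and $y=r$ if $\alpha=1$. Otherwise, take $y$ slightly above $(r-C/\alpha)^+/(1+\theta)$. In each case, the displayed condition and the bound on profit hold for large $n$.

Hence the guarantee of $\varphi$ is at most $v_\theta(\alpha|r,C)$. For $\varphi=\alpha U$ we have $\beta_n=\alpha$, so this completes the proof of $(a)$.

\medskip
\textbf{Step 4. The strict inequality.} Suppose that $v_\theta(\alpha|r,C)>0$, so that $0<\alpha<1$, and that $\varphi\ne\alpha U$. Take $P=(N,M,t)$ with $\varphi(P)\ne\alpha U(P)$ and with as few artists as possible. Write $U_k=U_k(P)$. We consider two cases.
\begin{enumerate}
\item Some $i$ has $\varphi_i(P)<\alpha U_i$. Choose $\gamma$ strictly between these numbers, and let $I=N\setminus\{i\}$.
\item Every $k$ has $\varphi_k(P)\ge\alpha U_k$, so that $\sum_k\varphi_k(P)>\alpha m$. Let $\gamma=0$ and $I=N$.
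\end{enumerate}
Let $u=\sum_{k\in I}U_k$, and fix small $\varepsilon,\eta>0$. Take a scene built on $P$ with probability $\varepsilon$. The first work for each role in $I$ is free. In Case 1, the only work for role $i$ costs $\varepsilon\gamma$. If $\theta=1$, each role $k\in I$ also has a free understudy. In addition, the owner of its first work may supply, instead of that work, a free alternative with a solo scene of size $(1-\eta)\varepsilon U_k$.

Consider the profile in which exactly the first works and the understudies of the roles in $I$ are supplied. The artist in role $k\in I$ is paid at least $\varepsilon\alpha U_k$ in expectation. This is immediate in Case 2. In Case 1, every realized problem has fewer artists than $P$, so $\varphi$ coincides with $\alpha U$ on it. Her alternative pays $\beta_n(1-\eta)\varepsilon U_k$, which is less for large $n$. In Case 1, the artist who could fill role $i$ would be paid $\varepsilon\varphi_i(P)<\varepsilon\gamma$. Understudies obtain zero whatever they do. So the profile is an equilibrium, with profit
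\[
\pi_1=(1-\alpha)\varepsilon u\quad\text{in Case 1},\qquad \pi_1=\varepsilon\Big(m-\sum_k\varphi_k(P)\Big)\quad\text{in Case 2}.
\]
On the other hand, all roles in all these scenes can be filled at cost $C_1=\varepsilon\gamma$, using understudies and alternatives if $\theta=1$. This gives the audience $r_1=\varepsilon m+\theta(1-\eta)\varepsilon u$.

Define the linear function $\ell(x,y)=(1-\alpha)(x-y/\alpha)/(1+\theta)$, and let $\Delta=\pi_1-\ell(r_1,C_1)$. At $\eta=0$,
\[
\Delta=-\varepsilon\,\frac{1-\alpha}{1+\theta}\Big(U_i-\frac\gamma\alpha\Big)\quad\text{in Case 1},\qquad
\Delta=\varepsilon\Big(\alpha m-\sum_k\varphi_k(P)\Big)\quad\text{in Case 2}.
\]
Both are negative, so $\Delta<0$ for small $\eta>0$. For small $\varepsilon$, the numbers $r-r_1$, $C-C_1$ and $\ell(r-r_1,C-C_1)$ are positive. Add the economy of Step 3 for $(r-r_1,C-C_1)$ and some $\delta<-\Delta$, using new artists. The total probability of the scenes is $\varepsilon+O(1/n)<1$, and the two groups of artists do not affect each other's payoffs. The combined economy is consistent with $(r,C)$, and it has an equilibrium with profit at most
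\[
\pi_1+\ell(r-r_1,C-C_1)+\delta=v_\theta(\alpha|r,C)+\Delta+\delta<v_\theta(\alpha|r,C).
\]
This proves $(b)$, and completes the proof of Theorem 3.

\medskip
\textbf{Step 5. Statement $(c)$ of Theorem 2.} Fix integers $n\ge r$ and $K\ge2r/\delta$. Take $K$ solo scenes of size $r/K$. The list for scene $k$ consists of artist $k$ followed by artist $0$. Artist $0$ has cost $C$ and would attract the audience $r$ on her own. Artist $k\ge1$ has cost $b_kr/K$, where
\[
b_k=\frac{CK}{r(K-k+2)}.
\]
Take any contract, and let $\beta=\beta_n$. Artist $k\ge1$ nets $(\beta-b_k)r/K$ by joining, whatever the others do. So the $h$ artists with $b_k<\beta$ join in every equilibrium. If $h=K$, artist $0$ would be paid nothing. If $h<K$, then $\beta\le b_{h+1}$, and she would be paid at most
\[
\frac{\beta r(K-h)}{K}\le\frac{C(K-h)}{K-h+1}<C.
\]
So she stays out. Only artists with $b_k\le\beta$ can join, and this inequality is equivalent to $kr/K\le r-C/\beta+2r/K$ when $\beta>0$. If nobody joins or $\beta\ge1$, profit is at most zero. Otherwise, it is at most
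\[
(1-\beta)\Big(r-\frac C\beta\Big)+\frac{2r}K\le(\sqrt r-\sqrt C)^2+\delta.
\]
\hfill$\square$

\subsection*{Proof of Theorem 4}

The lower bound follows from (\ref{aud}) with $\beta=\alpha\rho(R)$, and it is trivial if $\rho(R)=0$.

For the upper bound, take a problem $P=(N,M,t)$ and $i\in N$, and let $\rho'=R_i(P)/U_i(P)$. Set $x=\min\{r,C/(\alpha\rho')\}$, with $x=r$ if $\rho'=0$, and let $y=r-x$. Choose $K$ so large that $p=x/(KU_i(P))\le1/2$, and take $n\ge\max\{K,2y\}$.

The economy has the artists in $N\setminus\{i\}$ and one further artist $0$, all with zero cost. Call this set $Z$. It also has $K$ entrants, each with cost $C/K$. Each $j\in M$ is replaced by a pool of $n$ users. A member of pool $j$ gives expected share $ps_{kj}/n$ to artist $k\in N\setminus\{i\}$ and $ps_{ij}/n$ to each entrant. There are $n$ further users, each giving expected share $y/n$ to artist $0$. These numbers do not depend on which other artists are present, and they add up to at most one for each user. So substitutability holds.

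For each entrant $e$, use the following lottery at $Z\cup\{e\}$. With probability $p$, one uniformly drawn member of each pool subscribes, and these users generate $P$ with $e$ in place of $i$. With probability $y/n$, the $n$ further users subscribe and stream artist $0$. Otherwise nobody subscribes. This lottery has the prescribed shares. Use the default lottery at all other catalogs.

By anonymity, a lone entrant is paid $p\alpha R_i(P)=\alpha\rho'x/K\le C/K$. So $Z$ is an equilibrium, with audience $y+p(m-U_i(P))$. The catalog of all artists costs $C$ and has an audience of at least $y+KpU_i(P)=r$. Letting $K\to\infty$ gives $V(\alpha R|r,C)\le(1-\alpha)y$. Finally, choose $(P,i)$ so that $\rho'$ tends to $\rho(R)$. \hfill$\square$

\subsection*{Proof of Theorem 5}

The claim about $\alpha U$ is (\ref{aud}). For the other claim, take $P=(N,M,t)$ with $R(P)\ne U(P)$. For $x\in\{0,1,2,\dots\}^M$, let $P(x)$ be the problem with $x_j$ copies of user $j$. By anonymity, the numbers
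\[
D_k(x)=R_k(P(x))-\sum_jx_js_{kj}
\]
are well defined, with $R_k=0$ if $k$ is not streamed. They satisfy $|D_k(x)|\le\sum_jx_j$ and $\sum_kD_k(x)=0$.

Let the $X_j$ be independent Poisson variables with means $\lambda_j>0$. Then
\[
e^{\sum_j\lambda_j}\,\E D_k(X)=\sum_xD_k(x)\prod_j\frac{\lambda_j^{x_j}}{x_j!}.
\]
This power series converges everywhere. For some $k$, its coefficient at $x=(1,\dots,1)$ is nonzero, so it does not vanish on the whole positive orthant. As $\sum_kD_k=0$, there are therefore $\lambda$, $i$ and $d>0$ with $\E D_i(X)=-2d$. Writing $u=\sum_j\lambda_js_{ij}$, we have $\E R_i(P(X))=u-2d\ge0$.

Choose $K$ with $\sum_j\lambda_j<\delta Kd/2$. The economy has the artists in $N\setminus\{i\}$, with zero cost, and $K$ entrants, each with cost $\alpha(u-d)$. For each $j\in M$ there are $n$ logit users with total $T^j$. Their attraction is $\lambda_js_{kj}/n$ to artist $k\ne i$, and $\lambda_js_{ij}/n$ to each entrant.

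Suppose that the artists in $N\setminus\{i\}$ and exactly one entrant join. Each subscriber of type $j$ then listens as user $j$ does in $P$. The numbers of subscribers of the different types are independent binomials with parameters $n$ and $\lambda_j/(n+\lambda_j)$. They converge in distribution to $X$ and have bounded second moments. The entrant's payment is at most their sum, so its expectation converges to $\alpha(u-2d)$, which is below her cost. Thus, for large $n$, the catalog $N\setminus\{i\}$ is an equilibrium. Its audience is at most $\sum_j\lambda_j$.

The catalog of all artists costs $C=K\alpha(u-d)$. As $n\to\infty$, its audience $r$ converges to $\sum_j\lambda_j(1-s_{ij})+Ku$. So, for large $n$, we have $r\ge K(u-d/2)$, and
\[
\delta\Big(r-\frac C\alpha\Big)\ge\frac{\delta Kd}2>\sum_j\lambda_j.
\]
\hfill$\square$

\end{document}
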